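\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\bH}{\mathbf H}
\newcommand{\hW}{\widehat W}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A single cut-and-join operator for higher ramification]{A single cut-and-join operator for higher ramification and simple singularities}
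\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition function of topological recursion on a spectral curve with regular ramification points of arbitrary order equals $\exp(\hbar\hW)\cdot1$, where $\hW$ is an $\hbar$-independent differential operator of finite degree. The same holds on the Givental--Teleman orbits of the non-semi-simple cohomological field theories of type ADE. This extends Alexandrov's theorem for simple ramification. For a regular curve we show that $\hW$ can be cubic only if all ramification points are simple. For every admissible curve, regular or not, with ramification orders at most $r$, we also construct a recursion with $r-1$ cut-and-join operators of degrees at most $3,\dots,r+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cut-and-join description and higher ramification}

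A cut-and-join description of a partition function is a formula
\begin{equation}\label{main}
Z=\exp\big(\hbar\hW\big)\cdot1,
\end{equation}
where the power of $\hbar$ counts $2g-2+n$ and $\hW$ is a differential operator independent of $\hbar$. The content of such a formula is that $\hW$ has finite \emph{degree}: each of its terms contains a bounded number of variables and derivatives. Formulas of this type were found for the Hermitian matrix model in \cite{MS}, and for the Kontsevich--Witten and Br\'ezin--Gross--Witten (BGW) tau-functions in \cite{A11,A18}. Alexandrov \cite{A22} proved \eqref{main}, with a cubic operator, for all semi-simple cohomological field theories (CohFTs) and for the Chekhov--Eynard--Orantin topological recursion \cite{EO} with simple ramification points. He posed the problem of extending this to higher ramification and to the corresponding non-semi-simple CohFTs, and expected a family of operators to replace $\hW$.

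Topological recursion with higher ramification was defined by Bouchard and Eynard \cite{BE}. A ramification point has a type $(r,s)$: in a local coordinate $x=x_0+z^r$, and the expansion of $y\,dx$ starts with $z^{s-1}dz$, up to forms pulled back from the $x$-line. The type is \emph{admissible} if
\[
r\ge2,\qquad 1\le s\le r+1,\qquad r\equiv\pm1 \pmod s.
\]
We call it \emph{regular} if $s=r+1$ and \emph{simple} if $r=2$. Borot, Bouchard, Chidambaram, Creutzig, and Noshchenko \cite{BBCCN} showed that admissibility is the condition for the recursion to give symmetric differentials. They also proved a decomposition
\begin{equation}\label{Z}
Z=\hG\cdot\prod_{a=1}^N\tau_a(\hbar,\bt^a),
\end{equation}
where $\hG$ is an operator of Givental type and $\tau_a$ is a local potential of type $(r_a,s_a)$. Extending the terminology of \cite{A22}, we call any such $Z$ a generalized ancestor potential; see Definition \ref{def}.

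For $r\ge3$, cut-and-join equations have been obtained for particular tau-functions. Zhou \cite{Zhou} and Mironov, Mishnyakov, and Morozov \cite{MMM} treated the $r$-spin theory, that is, the monomial generalized Kontsevich model; see also \cite{Wang}. Alexandrov and Dhara \cite{AD} treated the higher BGW tau-functions. These equations involve several operators. Zhou conjectured that his operators commute, but it was found in \cite{MMM} that they do not, and the resulting solution is an ordered exponential. As far as we know, no formula of the form \eqref{main} was available even for the $3$-spin theory.

\subsection{Main statement}

Our main result is that one operator and an ordinary exponential suffice.

\begin{theorem}\label{T1}
Let $Z$ be a generalized ancestor potential in which every factor is regular or simple. Then there is an operator $\hW$ of finite degree, independent of $\hbar$, such that
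\[
Z=\exp\big(\hbar\hW\big)\cdot1.
\]
If all factors are simple, $\hW$ can be chosen cubic.
\end{theorem}

The last sentence is the main theorem of \cite{A22}. In the new cases the orders $r_a$, the higher coefficients of $y$, and the bidifferential $\omega_{0,2}$ are all arbitrary.

\begin{corollary}
Under these assumptions the coefficients of $Z=\sum_k\hbar^kZ^{(k)}$ are determined by $Z^{(0)}=1$ and the one-step recursion $kZ^{(k)}=\hW\cdot Z^{(k-1)}$.
\end{corollary}

The proof also applies to the other simple singularities.

\begin{theorem}\label{T2}
Let $\Omega$ be a finite direct sum of CohFTs whose partition functions are, up to rescalings of $\hbar$, total descendant potentials of singularities of type $A$, $D$, or $E$. For every element $(R,T)$ of the Givental--Teleman group, the partition function of $RT\Omega$ has the form \eqref{main}, with $\hW$ of finite degree and independent of $\hbar$.
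\end{theorem}

Witten's $r$-spin class has type $A_{r-1}$ \cite{FSZ}, and the other types occur in the theory of Fan, Jarvis, and Ruan \cite{FJR}. By Teleman's classification \cite{Tel}, semi-simple CohFTs are the case where every summand has type $A_1$.

If several operators are allowed, we can treat all admissible types and bound the degrees. This is the description anticipated in \cite{A22}.

\begin{theorem}\label{T3}
Let $Z$ be any generalized ancestor potential and $r=\max_a r_a$. There are operators $\hW_1,\dots,\hW_{r-1}$, independent of $\hbar$, such that $\deg\hW_m\le m+2$ and
\[
\frac{\p}{\p\hbar}Z=\sum_{m=1}^{r-1}\hbar^{m-1}\hW_m\cdot Z.
\]
\end{theorem}

Degrees higher than three cannot be avoided in these theorems.

\begin{theorem}\label{T4}
If a generalized ancestor potential $Z$ has a regular factor with $r_a\ge3$, then it satisfies no equation $\p_\hbar Z=\sum_{m\ge1}\hbar^{m-1}\hW_m\cdot Z$ with $\deg\hW_m\le3$ for all $m$.
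\end{theorem}

Let us outline the proof of Theorem \ref{T1}. A $\cW$-constraint of spin $i$ is a polynomial of degree $i-1$ in $\hbar^{-1}$, and this is why several operators appear in Theorem \ref{T3}. We show that at a regular point one can pass to constraints \emph{linear} in $\hbar^{-1}$ with the same leading coefficients, at the cost of a bounded increase in degree. The obstruction to doing so lies in a module over the algebra of differential operators. The string equation forces two Heisenberg operators to act nilpotently on the obstruction. In the filtration they define, two of the constraints have coprime symbols, and this makes the obstruction vanish.

\subsection{Open problems}

We do not prove \eqref{main} for irregular points with $r\ge3$. There is no string equation at such points, and we only obtain Theorem \ref{T3}. We also do not know the least possible degree of $\hW$. For the $3$-spin theory Section \ref{S5} gives an explicit operator of degree at most seven and excludes degree three. For $r\ge4$ our proof gives no closed formula.

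\subsection{Conventions}

Every variable has a positive integer weight, and there are finitely many variables of each weight. The \emph{degree} of a normally ordered monomial $t_{i_1}\cdots t_{i_p}\p_{j_1}\cdots\p_{j_q}$, where $\p_j=\p/\p t_j$, is $p+q$. Its \emph{weight} is $\sum\wt t_i-\sum\wt t_j$. We denote by $\cD$ the space of possibly infinite complex linear combinations of such monomials whose degrees and weights are bounded from above. The notation $\deg A\le d$ or $\wt A\le C$ refers to all monomials of $A$. All cut-and-join operators in this paper belong to $\cD$.

The space $\cD$ is an algebra acting faithfully on polynomials. Degree and weight are subadditive, and $\deg[A,A']\le\deg A+\deg A'-2$. A sum $\sum_nA_n$ defines an element of $\cD$ if the degrees and weights of the $A_n$ are bounded above uniformly and each polynomial is annihilated by almost all $A_n$. This applies, for example, to $\sum_nA_nA_n'$ when the degrees are bounded, $\wt A_n\le C+n$, and $\wt A'_n\le C-n$. The letter $C$ denotes constants independent of the running indices.

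\subsection*{Organization of the paper}
Section \ref{S2} collects known facts about $\cW$-constraints. In Section \ref{S3} we prove Theorem \ref{T3}. Section \ref{S4} contains the main argument and proves Theorems \ref{T1} and \ref{T2}. In Section \ref{S5} we work out the $3$-spin case and prove Theorem \ref{T4}.

\section{\texorpdfstring{$\cW$}{W}-constraints and Givental decomposition}\label{S2}

This section states the results of \cite{BBCCN} that we use. The parameter $\hbar$ and the variables $x_l$ of that paper are our $\hbar^2$ and $\hbar t_l$.

\subsection{Twisted modes}

Fix an admissible pair $(r,s)$. Let $\wt t_k=k$ for $k\ge1$, and put $J_k=\p_k$, $J_{-k}=kt_k$, $J_0=0$. With $x=z^r$ and $\theta=e^{2\pi\mathrm i/r}$, set
\[
Y(z)=\frac1r\sum_{k\in\mathbb Z}J_kz^{-k-r},\qquad \mathbf Y=\big(Y(\theta z),\dots,Y(\theta^rz)\big).
\]
The components of $\mathbf Y$ make $\CC[\bt]$ a twisted module over the Heisenberg vertex algebra of rank $r$. The algebra $\cW=\cW(\mathfrak{gl}_r)$ at the self-dual level is a vertex subalgebra containing the conformal vector. It is strongly generated by the elementary symmetric polynomials $e_1,\dots,e_r$ in the $r$ bosons, and its action on $\CC[\bt]$ is untwisted. The generating fields are
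\begin{equation}\label{fields}
w^i(x)=\sum_{k\in\mathbb Z}w^i_kx^{-k-1}={:}e_i(\mathbf Y){:}+(\text{terms of degree less than }i).
\end{equation}
If $a\in\cW$ has conformal dimension $d$, then its mode $a_{(p)}$ has degree at most $d$ and is homogeneous of weight $r(d-1-p)$.

Since $r$ and $s$ are coprime, every integer $n\ge1$ can be written uniquely as
\[
n=rk+(s-r)(i-1),\qquad 1\le i\le r,\quad k\in\mathbb Z.
\]
We put $d_n=i$ and $w_n=w^i_k$. Then $w_n$ has weight $s(d_n-1)-n$.

\begin{theorem}[\cite{BBCCN}]
There is a unique series
\[
\tau_{r,s}=\exp\Big(\sum_{n\ge1,\ 2g-2+n>0}\hbar^{2g-2+n}F_{g,n}(\bt)\Big),
\]
with $F_{g,n}$ homogeneous of degree $n$, that is annihilated by all $w_n$, $n\ge1$, after the substitution $J_{-s}\mapsto J_{-s}-\hbar^{-1}$.
\end{theorem}

By uniqueness, the coefficient of $\hbar^m$ in $\tau_{r,s}$ is homogeneous of weight $sm$. The constraints $w_{rk}=J_{rk}$ say that $\tau_{r,s}$ does not depend on the $t_{rk}$. Up to rescaling of the variables and of $\hbar$, the series $\tau_{2,1}$ is the BGW tau-function and $\tau_{r,r+1}$ is the $r$-spin partition function \cite{BM,FSZ,BBCCN}.

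\subsection{Generalized ancestor potentials}

Let $y\,dx=\sum_{l\ge s}y_lz^{l-1}dz$ be a formal series with $y_s\neq0$. The associated \emph{local potential} of type $(r,s)$ is
\begin{equation}\label{local}
\tau=\exp\Big(\frac1\hbar\sum_{l>s}\frac{y_l}{l}\p_l\Big)\cdot\tau_{r,s}(-\hbar/y_s,\bt).
\end{equation}
Each factor $\hbar^{-1}$ in the exponential lowers the weight by at least $s+1$. Hence $\tau$ is a well-defined element of $1+\hbar\CC[\bt][[\hbar]]$. Its coefficient of $\hbar^m$ has weight at most $sm$, and the part of weight $sm$ is not changed by the translation.

\begin{definition}\label{def}
Let $\tau_a(\hbar,\bt^a)$, $1\le a\le N$, be local potentials of admissible types $(r_a,s_a)$. Give $t^a_k$ the weight $k/r_a$, multiplied by a common denominator. Let $\hG=e^q$, where $q\in\cD$ is a combination of monomials $t\,\p$ and $\p\,\p$ of negative weight. The series \eqref{Z} is called a \emph{generalized ancestor potential}.
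\end{definition}

For $r_1=\dots=r_N=2$ this includes the potentials of \cite{A22}, with $\hG$ the quantized $R$-matrix.

\begin{theorem}[\cite{BBCCN}]
Consider a spectral curve with finitely many ramification points, all admissible. Let $\tau_a$ be defined by the expansion of $y\,dx$ at the $a$-th point. Let $\sum\phi^{ab}_{kl}z_1^{k-1}z_2^{l-1}dz_1dz_2$ be the regular part of $\omega_{0,2}$ at the points $a,b$. Up to a factor independent of the variables $\bt^a$, the partition function of the Bouchard--Eynard recursion is \eqref{Z} with
\[
q=\frac12\sum_{a,b,k,l}\frac{\phi^{ab}_{kl}}{kl}\frac{\p^2}{\p t^a_k\p t^b_l}.
\]
\end{theorem}

We normalize the partition function by \eqref{Z}. Remark \ref{Fg} shows that this amounts to including the usual free energies.

\section{Families of cut-and-join operators}\label{S3}

In this section we prove Theorem \ref{T3}. The strategy of combining the constraints with an equation for $\hbar\p_\hbar$, and of conjugating by $\hG$, is taken from \cite{A22}. There the translations are absorbed into the Virasoro group, which is too small for this purpose when $r\ge3$. We use the dilaton equation instead.

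\subsection{Constraints and the dilaton equation}

Let $\tau$ be the local potential \eqref{local}. Put
\[
B=\sum_{l\ge s}\frac{y_l}{l}\p_l,\qquad H_n=e^{uB}w_ne^{-uB}\in\cD[u].
\]
Elements of $\cD[u]$ act on Laurent series in $\hbar$ with $u=\hbar^{-1}$. By construction $H_n\tau=0$ for all $n\geq1$.

\begin{lemma}\label{Lcon}
We have $H_n=\sum_{a=0}^{d_n-1}u^aH_{n,a}$, where $\deg H_{n,a}\le d_n-a$ and $\wt H_{n,a}\le C-n$. The leading coefficient has the form
\[
\ell_n:=H_{n,d_n-1}=\sum_{m\ge n}U_{nm}\p_m,\qquad U_{nm}\in\CC,\quad U_{nn}\ne0.
\]
\end{lemma}

\begin{proof}
The operator $\ad B$ lowers the degree by one and the weight by at least $s$. Thus the coefficient of $u^a$ has degree at most $d_n-a$ and weight at most $s(d_n-1-a)-n$. For $a=d_n$ it is a constant of negative weight, so it vanishes. For $a=d_n-1$ it is a combination of the $\p_m$ with $m\ge n$.

Conjugation by $e^{uB}$ replaces $Y$ by $Y+uy$. Only the leading term $y=(y_s/r)z^{s-r}$ contributes to $U_{nn}$. For this $y$, the polynomials $e_1,\dots,e_{r-1}$ vanish at $\by=(y(\theta^jz))_j$, so the $j$-th partial derivative of $e_i$ at $\by$ is $(-y(\theta^jz))^{i-1}$. Now \eqref{fields} gives $U_{nn}=(-y_s/r)^{d_n-1}$.
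\end{proof}

\begin{lemma}\label{Ldil}
With $\kappa=(r^2-1)/(24s)$, we have $\hbar\p_\hbar\tau=-(\hbar^{-1}B+\kappa)\tau$.
\end{lemma}

\begin{proof}
Modulo terms ending in some $\p_{rk}$, we have $-rw^2_1=\sum_kkt_k\p_k+(r^2-1)/24$. Therefore $\tau_{r,s}(-\hbar/y_s,\bt)$ is annihilated by $\sum_kkt_k\p_k+\hbar^{-1}y_s\p_s+s\kappa$. By homogeneity, $\sum_kkt_k\p_k$ acts on it as $s\hbar\p_\hbar$. This proves the lemma when $B'=B-y_s\p_s/s$ is zero. The general case follows from $\hbar\p_\hbar\, e^{B'/\hbar}=e^{B'/\hbar}(\hbar\p_\hbar-\hbar^{-1}B')$.
\end{proof}

\begin{remark}\label{Fg}
For a spectral curve, $\hG$ commutes with the operators $B_a$ of all ramification points. So Lemma \ref{Ldil} holds for $Z$ with $B=\sum_aB_a$ and $\kappa=\sum_a\kappa_a$. At $\bt=0$ it gives $(2-2g)F_{g,0}=BF_{g,1}$ for $g\ge2$. This is the formula defining the free energies in \cite{EO}.
\end{remark}

\subsection{From constraints to cut-and-join equations}

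\begin{proposition}\label{Pcaj}
Let $p\ge1$ and $d\ge2$. Suppose that for all $n\ge1$
\begin{equation}\label{hyp}
\hbar^{-1}\ell_n\tau=\sum_{m=0}^{p-1}\hbar^mK_{n,m}\tau,
\end{equation}
where $K_{n,m}\in\cD$, $\deg K_{n,m}\le d+m$, and $\wt K_{n,m}\le C-n$. Then
$\p_\hbar\tau=\sum_{m=1}^p\hbar^{m-1}\hW_m\tau$ for some $\hW_m\in\cD$ with $\deg\hW_m\le2d+m-2$.
\end{proposition}

\begin{proof}
Inverting the triangular matrix $U$, we get $\hbar^{-1}\p_n\tau=\sum_m\hbar^mP_{n,m}\tau$, where the $P_{n,m}$ obey the same bounds as the $K_{n,m}$. Lemma \ref{Ldil} becomes
\[
\hbar\p_\hbar\tau=\sum_{m=0}^{p-1}\hbar^mQ_m\tau,\qquad Q_m=-\kappa\delta_{m,0}-\sum_l\frac{y_l}{l}P_{l,m}.
\]
Setting $\hbar=0$ shows that $Q_0\cdot1=0$. Hence every monomial of $Q_0$ contains a derivative, and $Q_0=\sum_nA_n\p_n$ with $\deg A_n\le d-1$ and $\wt A_n\le C+n$. Divide the equation by $\hbar$ and substitute for $\hbar^{-1}\p_n\tau$ once more. This proves the statement, with
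\[
\hW_m=\sum_nA_nP_{n,m-1}+Q_m,\qquad Q_p=0.\qedhere
\]
\end{proof}

\subsection{Conjugation by the Givental operator}

\begin{lemma}\label{LG}
If $\p_\hbar\tau_a=\sum_m\hbar^{m-1}\hW^a_m\tau_a$ for all $a$, with $\hW^a_m\in\cD$, then $\p_\hbar Z=\sum_m\hbar^{m-1}\hW_mZ$, where
\[
\hW_m=\hG\Big(\sum_a\hW_m^a\Big)\hG^{-1}\in\cD,\qquad\deg\hW_m\le\max_a\deg\hW^a_m.
\]
Moreover, $Z|_{\hbar=0}=1$.
\end{lemma}

\begin{proof}
The equation holds because $\hG$ is independent of $\hbar$. The operator $\ad q$ does not raise the degree and strictly lowers the weight. Thus $e^{\pm\ad q}$ preserve $\cD$ and all degree bounds. Finally, $q\cdot1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Multiply $H_n\tau_a=0$ by $\hbar^{d_n-2}$. By Lemma \ref{Lcon} the result is \eqref{hyp} with $d=2$ and $p=r_a-1$. Apply Proposition \ref{Pcaj} and Lemma \ref{LG}.
\end{proof}

\section{A single cut-and-join operator}\label{S4}

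In this section $\tau$ is a regular local potential. Thus $s=r+1$, the series $y$ has a simple zero at $z=0$, and the $w_n$ are the modes $w^i_k$ with $k\ge0$, apart from $w^1_0=0$. We show that \eqref{hyp} holds with $p=1$.

\begin{proposition}\label{Pkey}
There are operators $K_n\in\cD$ of uniformly bounded degree, with $\wt K_n\le C-n$, such that $\hbar^{-1}\ell_n\tau=K_n\tau$ for all $n\ge1$.
\end{proposition}

The \emph{order} $\ord X$ of $X\in\cD[u]$ is its total degree in the $t_k$, the $\p_k$, and $u$. The parameter $u$ has weight zero. Conjugation by $e^{uB}$ raises neither order nor weight. In particular, $\ord H_n\le d_n$.

\subsection{Commutators of the constraints}

We need a version, with bounds, of the standard fact that the left ideal generated by the constraints is closed under commutators.

\begin{lemma}\label{Lmodes}
Let $a\in\cW$ have conformal dimension $d$, and let $p\ge0$. Then $a_{(p)}=\sum_lA_lw_l$, where $A_l\in\cD$ has degree at most $d-d_l$ and is homogeneous of weight $\wt a_{(p)}-\wt w_l$.
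\end{lemma}

\begin{proof}
By strong generation we may assume that $a$ is an iterated normally ordered product of derivatives of the generators. We use induction on the number of factors. The non-negative modes of the vacuum vanish. Otherwise $a=a'_{(-1)}a''$, where $a'$ is a derivative of some $w^j$, and
\[
a_{(p)}=\sum_{k<0}a'_{(k)}a''_{(p-k-1)}+\sum_{k\ge0}a''_{(p-k-1)}a'_{(k)}.
\]
For $k\ge0$ the mode $a'_{(k)}$ is a multiple of a non-negative mode of $w^j$, so the second sum has the required form. In the first sum $p-k-1\ge0$, and the induction hypothesis applies to $a''_{(p-k-1)}$. For fixed $l$, the weight of the coefficient of $w_l$ in this mode tends to $-\infty$ as $k\to-\infty$. Hence the sum over $k$ converges in $\cD$. The degree bound holds because the modes of a state have degree at most its conformal dimension.
\end{proof}

For $k,k'\ge0$ we have $[w^i_k,w^j_{k'}]=\sum_{p=0}^k\binom kp(w^i_{(p)}w^j)_{(k+k'-p)}$. The right-hand side consists of non-negative modes of states of dimension at most $i+j-1$. Apply Lemma \ref{Lmodes} and conjugate by $e^{uB}$. Since $\wt w_n+n$ is bounded, we obtain
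\begin{equation}\label{comm}
\begin{gathered}
[H_m,H_n]=\sum_lA^l_{mn}H_l,\\
\ord A^l_{mn}\le d_m+d_n-d_l-1,\qquad\wt A^l_{mn}\le l-m-n+C.
\end{gathered}
\end{equation}

\subsection{The obstruction}

To treat infinitely many constraints at once, we adjoin variables $\xi_n$ of weight $n$, for $n\ge1$. Until the end of the proof of Proposition \ref{Pkey}, $\cD$ denotes the algebra of operators in $\bt$ and $\xi$. The $\xi_n$ and $\p/\p\xi_n$ count towards the degree, but not towards the order. Put
\[
\bH_i=\sum_{n:\ d_n=i}\xi_nH_n\in\cD[u],\qquad1\le i\le r.
\]

Consider the left $\cD$-module
\[
\cN=\CC[\bt,\xi](\!(\hbar)\!)\big/\cD\tau,
\]
and let $v_j\in\cN$ be the class of $\hbar^{-j}\tau$. Thus $v_0=0$. Multiplication by $\hbar^{-1}$ is not defined on $\cN$, so we introduce a new indeterminate $\lambda$. For $X\in\cD[u]$, let $X(\lambda)$ be the result of replacing $u$ by $\lambda$, and set
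\[
g(X)=X(\lambda)\sum_{j\ge1}v_j\lambda^{-j}\in\cN(\!(\lambda^{-1})\!).
\]

\begin{lemma}\label{Lg}
Let $X=\sum_{a=0}^pu^aX_a\in\cD[u]$.
\begin{enumerate}
\item For $A\in\cD[u]$ we have $g(AX)=A(\lambda)g(X)$.
\item $g(X)$ depends only on the restrictions of the $X_a$ to $\CC[\bt]$.
\item If $X\tau=0$, then $g(X)\in\lambda\cN[\lambda]$. Its degree in $\lambda$ is at most $p-1$, and its coefficient of $\lambda^{p-1}$ is $X_pv_1$. In particular, $g(X)=0$ if $p\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate, and (2) holds because $\tau$ does not depend on $\xi$. For $m\ge0$ the coefficient of $\lambda^{-m}$ in $g(X)$ is $\sum_aX_av_{a+m}$, where for $m=0$ we use $v_0=0$. This is the class of $\hbar^{-m}X\tau$, which proves the first claim of (3). The other claims follow from the definition of $g$.
\end{proof}

Our goal is to show that $g(\bH_i)=0$ for all $i$. These elements lie in the vector space
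\[
V=\{g(X):\ X\in\cD[u],\ X\tau=0,\ \ord X\le r\}\subset\cN[\lambda].
\]

\subsection{The string equation}

For a Laurent series $\varphi=\sum\varphi_kz^k$ put $J[\varphi]=\sum\varphi_kJ_k$ and $\varphi'=d\varphi/dx$. Let
\[
\Lambda=\frac1{2r}\sum_{k+l=-r}{:}J_kJ_l{:}
\]
be the Virasoro operator $L_{-1}$, that is, the $0$-th mode of the conformal vector. Then
\begin{equation}\label{Jphi}
[J[\varphi],Y]=\varphi',\qquad[J[\varphi],\Lambda]=J[\varphi'].
\end{equation}
We have $B=J[\int y\,dx]$. Define
\[
b=J[y],\qquad c=J[y'],\qquad S=e^{uB}\Lambda e^{-uB}=\Lambda+ub.
\]
There is no $u^2$ term in $S$ because $B$ and $b$ contain only derivatives. Lemma \ref{Lmodes} gives the string equation $S\tau=0$. Since $S$ is linear in $u$, we have $g(S)=0$.

The next proof adapts the classical fact that the radical of a differential ideal is differential \cite{Ritt}.

\begin{lemma}\label{Lnil}
If $V\ne0$, then $[b,c]=0$, and $V$ is annihilated by a power of $b$ and by a power of $c$.
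\end{lemma}

\begin{proof}
We use the following consequence of the Leibniz rule. If $\deg a\le1$, $a^nv=0$, and $\ord A\le p$, then $a^{n+p}Av=0$.

The string equation gives $bv_{j+1}=-\Lambda v_j$ for $j\ge0$. By induction, $b^{3j}v_j=0$. The coefficients of an element of $V$ are sums of terms $Av_j$ with $\ord A\le r$ and $j\le r$. Hence $b^nV=0$ for $n=4r$.

If $X\tau=0$ and $\ord X\le r$, then $[S,X]$ has the same two properties. Since $g(S)=0$, we have $S(\lambda)g(X)=g([S,X])$. So $S(\lambda)$ preserves $V$, and $\ad S(\lambda)$ preserves the annihilator of $V$ in $\cD[\lambda]$. Put
\[
b_j=(\ad S(\lambda))^jb,\qquad b(\mu)=\sum_{j\ge0}b_j\frac{\mu^j}{j!}.
\]
Then $b(\mu)^n=e^{\mu\ad S(\lambda)}(b^n)$ annihilates $V$. Each $b_j$ has order at most one and does not involve $\xi$, so the commutators $[b_i,b_j]$ are complex numbers. By \eqref{Jphi}, $b_1=-c$.

Let $\chi=[b,b(\mu)]\in\CC[[\mu]]$. Choose a nonzero $v\in V$ and $j\ge0$ such that $\tilde v=b^jv\ne0$ and $b\tilde v=0$. With $m=n+j$ we have $b(\mu)^m\tilde v=0$, and therefore
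\[
0=b^mb(\mu)^m\tilde v=m!\,\chi^m\tilde v.
\]
Thus $\chi=0$, that is, $b_0$ commutes with every $b_j$. Applying $\ad S(\lambda)$ to the number $[b_i,b_j]$ gives $[b_{i+1},b_j]=-[b_i,b_{j+1}]$. So all the $b_j$ commute.

Consider the commutative ring generated by the $b_j$, modulo the ideal of elements annihilating $V$. The series $b(\mu)$ is nilpotent over this ring, so it vanishes modulo every prime ideal. Hence all its coefficients are nilpotent. This applies in particular to $c$.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{lemma}\label{Lvan}
We have $g(\bH_i)=0$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
Suppose not. Then $V\ne0$, and Lemma \ref{Lnil} applies.

\emph{Step 1: a filtration.} Let $\alpha,\beta,\gamma$ be indeterminates, and put
\[
\nabla=\alpha b+\beta c+\gamma\frac{\p}{\p\lambda}.
\]
For $p\ge0$ define
\[
E_p=\{v\in\cN[\lambda]:\nabla^{p+1}v=0\},\qquad\sigma_p(v)=\frac{\nabla^pv}{p!}\in\cN[\lambda]\otimes\CC[\alpha,\beta,\gamma].
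\]
For $p<0$ put $E_p=0$ and $\sigma_p=0$. An element $v\in E_p$ lies in $E_{p-1}$ exactly when $\sigma_p(v)=0$. The operators $b$, $c$, $\p/\p\lambda$ commute and act nilpotently on each element of $V$. Hence $V\subset\bigcup_pE_p$. We also have
\begin{equation}\label{gam}
\deg_\gamma\sigma_p(v)\le\deg_\lambda v.
\end{equation}

The operator $\ad\nabla$ lowers the order by one. For $\ord A\le k$ put $\sigma_k(A)=(\ad\nabla)^kA(\lambda)/k!$. By the Leibniz rule, for $v\in E_p$,
\begin{equation}\label{leib}
A(\lambda)v\in E_{p+k},\qquad\sigma_{p+k}(A(\lambda)v)=\sigma_k(A)\sigma_p(v).
\end{equation}

Let $e$ be the least integer such that $g(\bH_i)\in E_{i+e}$ for all $i$. It exists because some $g(\bH_i)$ is nonzero. By Lemma \ref{Lg}(1),(2), we also have $g(H_n)=\frac{\p}{\p\xi_n}g(\bH_{d_n})\in E_{d_n+e}$.

\emph{Step 2: two coprime symbols.} Let $P$ and $Q$ be the constraints $H_n$ obtained from $w^r_{2r-2}$ and $w^r_0$, respectively. By \eqref{Jphi}, $[\nabla,Y+\lambda y]=\alpha y'+\beta y''+\gamma y$. So \eqref{fields} gives
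\[
\sigma_r(P)=\Res_{x=0}x^{2r-2}\,\Pi\,dx,\qquad\sigma_r(Q)=\Res_{x=0}\Pi\,dx,
\]
where
\begin{equation}\label{Pi}
\Pi=e_r(\alpha\by'+\beta\by''+\gamma\by),\qquad\by=\big(y(\theta z),\dots,y(\theta^rz)\big).
\end{equation}
The series $y$, $y'$, $y''$ start with nonzero multiples of $x^{1/r}$, $x^{1/r-1}$, $x^{1/r-2}$. Hence the coefficient of $\alpha^j\beta^k\gamma^{r-j-k}$ in $\Pi$ is a Laurent series in $x$ that starts with a nonzero multiple of $x^{1-j-2k}$. It follows that:
\begin{enumerate}
\item[(a)] $\sigma_r(P)$ is a nonzero multiple of $\beta^r$;
\item[(b)] the monomials $\alpha^2\gamma^{r-2}$ and $\beta\gamma^{r-1}$ occur in $\sigma_r(Q)$.
\end{enumerate}
Thus $\sigma_r(P)$ and $\sigma_r(Q)$ are coprime in $\CC[\alpha,\beta,\gamma]$, and $\deg_\gamma\sigma_r(Q)\ge r-1$.

\emph{Step 3: Koszul relations.} Let $H_m$ be $P$ or $Q$, and fix $i$. By \eqref{comm}, the operator
\[
\mathbf A_j=\sum_{n:\ d_n=i}\ \sum_{l:\ d_l=j}\xi_nA^l_{mn}\frac{\p}{\p\xi_l}
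\]
belongs to $\cD[u]$ and has order at most $r+i-j-1$. The operators $[H_m,\bH_i]$ and $\sum_j\mathbf A_j\bH_j$ agree on $\CC[\bt]$. Lemma \ref{Lg} and \eqref{leib} give
\[
g([H_m,\bH_i])=\sum_{j=1}^r\mathbf A_j(\lambda)g(\bH_j)\in E_{r+i+e-1}.
\]
Take $H_m=P$ and $i=r$, and differentiate with respect to the variable $\xi_n$ attached to $Q$. This gives $g([P,Q])\in E_{2r+e-1}$. Since $g([X,X'])=X(\lambda)g(X')-X'(\lambda)g(X)$, formula \eqref{leib} now yields
\begin{align}
\sigma_r(P)\,\sigma_{r+e}(g(Q))&=\sigma_r(Q)\,\sigma_{r+e}(g(P)),\label{K1}\\
\sigma_r(Q)\,\sigma_{i+e}(g(\bH_i))&=\sigma_i(\bH_i)\,\sigma_{r+e}(g(Q)).\label{K2}
\end{align}

\emph{Step 4: the contradiction.} These are identities in $\cN[\lambda]\otimes\CC[\alpha,\beta,\gamma]$, which is a free module over $\CC[\alpha,\beta,\gamma]$. By \eqref{K1} and coprimality, $\sigma_r(Q)$ divides $\sigma_{r+e}(g(Q))$. On the other hand, $Q$ has degree $r-1$ in $u$. So Lemma \ref{Lg}(3) and \eqref{gam} give
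\[
\deg_\gamma\sigma_{r+e}(g(Q))\le r-2<\deg_\gamma\sigma_r(Q).
\]
Therefore $\sigma_{r+e}(g(Q))=0$. Then \eqref{K2} gives $\sigma_{i+e}(g(\bH_i))=0$ for all $i$. This means that $g(\bH_i)\in E_{i+e-1}$ for all $i$, contradicting the choice of $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
By Lemmas \ref{Lvan} and \ref{Lg}(3), $\big(\sum_n\xi_n\ell_n\big)v_1=0$ in $\cN$. In other words,
\[
\hbar^{-1}\sum_n\xi_n\ell_n\tau=\mathbf K\tau
\]
for a single operator $\mathbf K\in\cD$. Discard the monomials of $\mathbf K$ that contain derivatives in $\xi$, since they annihilate $\tau$. Write the part of the remaining operator that is linear in $\xi$ as $\sum_n\xi_nK_n$. Then $\hbar^{-1}\ell_n\tau=K_n\tau$, with $\deg K_n\le\deg\mathbf K$ and $\wt K_n\le C-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every factor $\tau_a$ satisfies \eqref{hyp} with $p=1$. For a simple factor this follows from Lemma \ref{Lcon}, with $d=2$. For a regular factor it is Proposition \ref{Pkey}. Proposition \ref{Pcaj} and Lemma \ref{LG} give $\p_\hbar Z=\hW Z$ with $\hW\in\cD$, and $\hW$ is cubic if all factors are simple. The unique power series solution with $Z|_{\hbar=0}=1$ is \eqref{main}.
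\end{proof}

\subsection{Simple singularities}

Consider a root system of type $A$, $D$, or $E$, with Cartan subalgebra $\mathfrak h$, Coxeter number $h$, and exponents $m_1\le\dots\le m_\nu$. The largest exponent $m_\nu=h-1$ occurs once. We use the following known facts.

\begin{enumerate}
\item[(i)] The corresponding $\cW$-algebra is a subalgebra of the Heisenberg vertex algebra of $\mathfrak h$. It is fixed pointwise by the Weyl group, contains the conformal vector, and is freely generated by states of dimensions $m_i+1$; see \cite[Section 2]{BM}. Let $I_i$ be the invariant polynomial on $\mathfrak h$ given by the terms of the $i$-th generator without derivatives.
\item[(ii)] Twist the Heisenberg field $\mathbf Y$ by a Coxeter element, with $x=z^h$. The variables of the twisted module have weights $hk+m_i$, where $k\ge0$ is the descendant index. After the dilaton shift of the variable of weight $h+1$, all non-negative modes of the $\cW$-algebra annihilate the total descendant potential \cite[Theorem 1.1]{BM}. The shift adds to $\mathbf Y$ a nonzero multiple of $\hbar^{-1}z\mathbf v$, where $\mathbf v$ is an eigenvector of the Coxeter element whose eigenvalue is a primitive $h$-th root of unity.
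\item[(iii)] The shifted non-negative modes of the generators form a quantum Airy structure \cite{BBCCN}; see also \cite{LYZ}. In particular, their linear terms form a basis of the derivatives, which says that the differentials $dI_i(\mathbf v)$ form a basis of $\mathfrak h^*$. The normalized solution is unique.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T2}]
The partition function of $RT\Omega$ is $\widehat R\,\widehat T$ applied to the product of the partition functions of the summands \cite{Giv,Tel}. The operator $\widehat T$ translates the variables with $k\ge2$ by multiples of $\hbar^{-1}$. These variables have weight greater than $h+1$. So each translated factor has the form \eqref{local} with $(r,s)=(h,h+1)$, where now $\by$ is an $\mathfrak h$-valued series whose leading term is a nonzero multiple of $z\mathbf v$.

Normalize the weights in each summand to $k+m_i/h$. The exponent of $\widehat R$ consists of terms $\p\,\p$ and of terms $t\,\p$ in which the derivative has the larger descendant index. Since $0<m_i/h<1$, these terms have negative weight, and Lemma \ref{LG} applies. It remains to treat one factor.

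Lemma \ref{Lcon} holds by (ii), (iii), and the same count of degrees and weights. If two exponents coincide, $U$ is block triangular with invertible diagonal blocks, and we use one variable $\xi$ for each constraint. Lemma \ref{Ldil} holds, with another constant $\kappa$, by the $L_0$ constraint and the homogeneity implied by uniqueness. Lemma \ref{Lmodes} uses only (i). Lemmas \ref{Lg} and \ref{Lnil} are unchanged, with $b=[B,L_{-1}]$ and $c=[b,L_{-1}]$.

In Lemma \ref{Lvan} the explicit form of the generators enters only through \eqref{Pi}, where $e_r$ is now replaced by $I_\nu$. Statements (a) and (b) follow as before, provided that $I_\nu(\mathbf v)\ne0$. Invariance under the Coxeter element gives $I_i(\mathbf v)=0$ for $i<\nu$. By (iii), the numbers $dI_i(\mathbf v)(\mathbf v)=(m_i+1)I_i(\mathbf v)$ do not all vanish. Hence $I_\nu(\mathbf v)\ne0$. Thus Propositions \ref{Pkey} and \ref{Pcaj} hold for each factor, and the theorem follows.
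\end{proof}

\section{Degree of the cut-and-join operator}\label{S5}

\subsection{The 3-spin theory}

For $r=3$ and $y\,dx=z^3dz$, the elimination of $\hbar$ can be done by hand. Omit all $J_k$ with $3\mid k$, and put
\begin{gather*}
L_m=\frac16\sum_{i+j=3m}{:}J_iJ_j{:}+\frac{\delta_{m,0}}9,\\
M_n=\frac13\sum_{i+j+k=3n}{:}J_iJ_jJ_k{:},\qquad N_n=\sum_{i+j=3n+4}J_iJ_j.
\end{gather*}
The constraints, for $m\ge-1$ and $n\ge-2$, are
\[
(uJ_{3m+4}+3L_m)\tau=0,\qquad(u^2J_{3n+8}+uN_n+M_n)\tau=0.
\]
Apply $J_1$ to the second one and use $uJ_1\tau=-3L_{-1}\tau$. The result is
\[
u\,(3J_{3n+8}L_{-1}-2J_{3n+5})\tau=(J_1M_n-3N_nL_{-1})\tau.
\]
Repeating this step, with $[J_1,L_{-1}]=J_{-2}/3$, gives $uJ_{-2}J_{3n+8}\tau=\Gamma_n\tau$, where
\[
\Gamma_n=J_1^2M_n-3J_1N_nL_{-1}+9J_{3n+8}L_{-1}^2-6J_{3n+5}L_{-1}.
\]
Since $[J_2,J_{-2}]=2$, we get $2uJ_{3n+8}\tau=(J_2\Gamma_n-J_{3n+8}\Gamma_{-2})\tau$ for $n\ge-1$. Substituting into the homogeneity relation $4\p_\hbar\tau=u\sum_{k>0}J_{-k}J_k\tau$, we obtain the following formula.

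\begin{proposition}
In this normalization the $3$-spin partition function equals $\exp(\hbar\hW)\cdot1$, where
\[
\hW=-\frac34\sum_{m\ge-1}J_{-3m-4}L_m+\frac14\Gamma_{-2}+\frac18\sum_{n\ge-1}J_{-3n-8}\big(J_2\Gamma_n-J_{3n+8}\Gamma_{-2}\big)
\]
has degree at most seven.
\end{proposition}

\subsection{Non-existence of cubic operators}

We use the genus zero $r$-spin correlators of the primary fields $0\le a_i\le r-2$ \cite{Wit,PPZ}:
\begin{equation}\label{rspin}
\begin{aligned}
\langle a_1,a_2,a_3\rangle&=1&&\text{if }\textstyle\sum a_i=r-2,\\
\langle a_1,a_2,a_3,a_4\rangle&=\tfrac1r\min_i\min(a_i,\,r-1-a_i)&&\text{if }\textstyle\sum a_i=2r-2.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that such an equation exists. After conjugating by $\hG^{-1}$, we may assume that $\hG=1$. Write $\log Z=\sum\hbar^{2g-2+n}F_{g,n}$. The first two orders of the equation are
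\[
Z^{(1)}=\hW_1\cdot1,\qquad2Z^{(2)}=\hW_1Z^{(1)}+\hW_2\cdot1.
\]
So $\hW_1=Z^{(1)}+W'$, where every monomial of $W'$ contains a derivative. Since $Z^{(1)}=F_{0,3}+F_{1,1}$, the second equation becomes
\[
2(F_{0,4}+F_{1,2}+F_{2,0})=W'(F_{0,3}+F_{1,1})+\hW_2\cdot1.
\]
Its part of degree four has the form
\begin{equation}\label{jac}
F_{0,4}=\sum_kq_k\,\p_kF_{0,3},
\end{equation}
where the $q_k$ are quadratic polynomials.

Each $F_{g,n}$ is a sum over the factors of $Z$. Setting the variables of the other factors to zero, we obtain \eqref{jac} for one regular local potential with $r\ge3$. For this potential $F_{0,3}$ and $F_{0,4}$ have weights at most $r+1$ and $2r+2$. After rescaling the variables, their parts of top weight are nonzero multiples of those of the $r$-spin theory. Here $t_k$, for $k<r$, corresponds to the primary field $k-1$. Every monomial of $\p_kF_{0,3}$ has weight at most $r$. Weight $r$ occurs only for $k=1$, where the terms of this weight are proportional to $\sum_{i+j=r}t_it_j$.

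Let $r=2m-1$, with $m\ge2$. The monomial $t_m^2$ has weight $r+1$, so $t_m^4$ does not occur on the right-hand side of \eqref{jac}. By \eqref{rspin} it occurs on the left, a contradiction.

Let $r=2m$, with $m\ge2$, and consider the monomials $t_m^2t_{m+1}^2$ and $t_{m-1}t_{m+1}^3$. Their only quadratic divisors of weight at most $r$ are $t_m^2$ and $t_{m-1}t_{m+1}$, respectively. Both have weight $r$, and both leave the quotient $t_{m+1}^2$. Hence on the right-hand side of \eqref{jac} the second coefficient is twice the first. By \eqref{rspin}, the two coefficients on the left are a common nonzero multiple of $(m-1)/4$ and $(m-2)/6$. This would require $m-2=3(m-1)$, which is impossible.
\end{proof}

\end{document}
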